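\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\dir}{\operatorname{dir}}

\title{Detecting Nearly Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygon is weakly simple if its Fréchet distance from the set of simple closed curves is zero, and this condition can be tested in $O(n\log n)$ time. We determine how well that distance can be approximated when it is not zero. For every $\e>0$, it is NP-hard to approximate within a factor of $n^{1-\e}$. In particular it is NP-hard to compute, as conjectured by Sherette and Wenk in 2013. We also give a polynomial-time $O(n)$-approximation algorithm, which applies to straight-line drawings of arbitrary graphs. Both results come from a local threshold that is sharp up to a constant $c$. Telling distance less than $\delta$ from distance at least $r\delta$ takes polynomial time if every square of side $r\delta$ meets at most $r/c$ edges. For every fixed $r$, it is NP-hard if such squares may meet $cr$ edges.
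\end{abstract}

\section{Introduction}

Polygons that ought to be simple often are not. Some overlap themselves without crossing, and become simple after an arbitrarily small perturbation. Chang, Erickson, and Xu~\cite{cex} clarified the definition of these \emph{weakly simple} polygons and gave an efficient algorithm to recognize them. But a polygon whose coordinates have been measured or rounded may really cross itself, and then an exact test says nothing about the size of the damage. One would like to know whether the polygon is \emph{nearly} simple.

Let $\sigma(P)$ be the infimum of the Fréchet distances from a polygon $P$ to simple closed curves. Thus $P$ is weakly simple if and only if $\sigma(P)=0$. More generally, for any drawing $f$ of a graph, let $\sigma(f)$ be its distance from the set of embeddings. The test ``$\sigma=0$'' is now well understood, both for polygons~\cite{aaet} and for graphs~\cite{fk,aft}. Much less is known about positive values. Sherette and Wenk~\cite{sw} conjectured that computing $\sigma$ for a plane curve is NP-hard. To our knowledge that conjecture has remained open, and no approximation algorithm has been published.

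We determine the approximability of $\sigma$ almost exactly.
\begin{itemize}
\item For every $\e>0$, approximating $\sigma(P)$ within a factor of $n^{1-\e}$ is NP-hard, even for rectilinear $n$-vertex polygons. Under the exponential time hypothesis, no polynomial-time algorithm achieves a factor of $o(n/\log^2 n)$. The same bounds hold for the smallest \emph{vertex} displacement that makes $P$ simple (Corollary~\ref{C:hard}).
\item For every straight-line drawing $f$ with $n$ edges, $\sigma(f)$ can be approximated within a factor of $O(n)$ in polynomial time (Corollary~\ref{C:approx}).
\item The achievable precision depends on the number of edges that pass near one point. Consider the problem of distinguishing $\sigma<\delta$ from $\sigma\ge r\delta$ when every axis-parallel square of side $r\delta$ meets at most $k$ edges. There is an absolute constant $c$ such that this problem is solvable in polynomial time for $k\le r/c$ (Theorem~\ref{Th:sparse}), and NP-hard for $k=cr$, for every positive integer $r$ (Corollary~\ref{C:dense}).
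\end{itemize}
So weak simplicity testing tolerates noise, with only a constant-factor loss, if the input is sparse at the scale of the noise. In general, a loss proportional to the local density is unavoidable unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{S:back} fixes terminology and reviews earlier work. Section~\ref{S:round} describes the algorithm, which rounds the input to one instance of the exact problem. Section~\ref{S:combs} constructs the hard polygons, and Section~\ref{S:analysis} analyzes them. We defer one numerical lemma to Appendix~\ref{S:sep}, and we discuss extensions and open problems in Appendix~\ref{S:outro}.

\section{Background}
\label{S:back}

\subsection{Drawings and Polygons}

We regard a finite graph $G$, without isolated vertices, as a topological space. A \EMPH{drawing} of $G$ is a continuous map $f\colon G\to\R^2$, and an \EMPH{embedding} is an injective drawing. A \EMPH{straight-line drawing} maps every edge affinely onto a segment of positive length. Straight-line drawings of cycles are \EMPH{polygons}, and straight-line drawings of paths are \EMPH{polygonal chains}. Inputs to our algorithms are straight-line drawings with $n$ edges and rational coordinates.

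Every embedding of a graph in the plane is a uniform limit of piecewise-linear embeddings~\cite[Chapter~6]{moise}. We may therefore assume that the embeddings in our proofs are piecewise linear and in general position.

\subsection{Distance to Simplicity}

For two drawings of $G$, write $\|f-g\|=\max_{x\in G}|f(x)-g(x)|$. The \EMPH{distance to simplicity} of $f$ is
\[
 \sigma(f) := \inf\{\|f-g\| : g \text{ is an embedding of } G\}.
\]
Reparametrizing a simple curve keeps it simple, so for polygons and chains this is the definition by Fréchet distance given above. For a polygon or chain $P$, let $\sigma_V(P)$ be the same infimum over \emph{straight-line} embeddings only. This quantity measures how far the vertices must move to make $P$ simple. Clearly $\sigma(P)\le\sigma_V(P)$.

A \EMPH{$\rho$-approximation} of $\sigma$ is a number between $\sigma$ and $\rho\sigma$. An instance of the \EMPH{gap problem} consists of a straight-line drawing $f$, a rational number $\delta>0$, and a positive integer $r$. An algorithm must accept if $\sigma(f)<\delta$ and reject if $\sigma(f)\ge r\delta$; otherwise it may do either. The \EMPH{congestion} of the instance is the largest number of edges that meet one axis-parallel square of side $r\delta$. Throughout the paper, $c=40000$. We have not tried to optimize this constant.

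\subsection{Weak Embeddings}

A drawing with $\sigma(f)=0$ is a \EMPH{weak embedding}. We use the following combinatorial form of the recognition algorithm for weak embeddings. The \EMPH{thickening} of a plane graph $H$ replaces each node $a$ by a disk $D_a$, and each edge $ab$ by a strip joining $D_a$ to $D_b$. A \EMPH{simplicial map} $\phi\colon G\to H$ sends adjacent vertices to equal or adjacent nodes. An embedding of $G$ in the thickening \EMPH{follows} $\phi$ if each vertex $v$ lies in $D_{\phi(v)}$, and each edge $uv$ either stays in that disk (if $\phi(u)=\phi(v)$) or runs from $D_{\phi(u)}$ once through the connecting strip to $D_{\phi(v)}$.

\begin{theorem}[Akitaya, Fulek, and Tóth {\cite[Theorem~1]{aft}}]
\label{Th:aft}
Given a simplicial map $\phi$ from a graph with $N$ edges to a plane graph, one can decide in $O(N\log N)$ time whether some embedding follows $\phi$.
\end{theorem}

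\subsection{Earlier Work}

Minc~\cite{minc} and Skopenkov~\cite{skop} characterized weakly simple walks in plane graphs, and Cortese et al.~\cite{cdpp} recognized closed ones in polynomial time. Chang, Erickson, and Xu~\cite{cex} reduced the time to $O(n\log n)$ for closed walks and $O(n^2\log n)$ for arbitrary polygons. Using a theorem of Ribó Mor, they also proved that $\sigma(P)=0$ if and only if $\sigma_V(P)=0$ when $n\ge3$. Akitaya et al.~\cite{aaet} then achieved $O(n\log n)$ time for all polygons. Fulek and Kynčl~\cite{fk} gave the first polynomial-time algorithm for graphs, which Theorem~\ref{Th:aft} improves.

Sherette and Wenk~\cite{sw} introduced the problem of finding the closest simple curve on a given surface. They proved it NP-hard under Fréchet distance when the surface is a plane with holes, and when the surface is a plane but the input curve lies in $\R^3$. They conjectured hardness for a self-intersecting curve in the plane itself. For vertex displacement, Löffler~\cite{loffler} proved it NP-hard to choose the vertices of a simple polygon from prescribed regions, and van der Horst, Ophelders, and van der Steenhoven~\cite{hos} proved hardness for unit disks. Thus exact computation of $\sigma_V$ was known to be hard. Other hard measures of non-simplicity include the number of vertices that must move~\cite{goaoc} and the number of crossings in the best infinitesimal perturbation~\cite{ft}.

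\section{Rounding to a Weak Embedding}
\label{S:round}

Our algorithm cuts the plane into cells, records the cells that each edge visits, and asks whether some embedding visits the same cells. The approach resembles snap rounding~\cite{gm}, but we choose the cells so that the record is unaffected by noise of size $\delta$.

\subsection{Frames}

Let $f$ be a straight-line drawing. A \EMPH{frame} for $f$ is a subdivision of a rectangle containing $f$ into triangles and strictly convex quadrilaterals that meet side to side. We call these regions \EMPH{cells}, their sides \EMPH{walls}, and their corners \EMPH{pins}. Some cells are designated \EMPH{small}, and all other cells must be triangles. No pin may lie on $f$, and every vertex of $f$ must lie in the interior of a small cell.

The \EMPH{mesh} of the frame is the largest diameter of a small cell. The frame is \EMPH{$\delta$-clear} if every pin has distance more than $\delta$ from every edge of $f$, and every vertex of $f$ has distance more than $3\delta$ from every wall.

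Each edge of $f$ crosses a sequence of distinct walls, which we call its \EMPH{itinerary}. A \EMPH{realization} of the frame is a piecewise-linear embedding that avoids the pins, places each vertex inside the same cell as $f$ does, and along each edge meets exactly the walls of its itinerary, crossing them once each and in order.

\begin{lemma}
\label{L:test}
Whether a frame has a realization depends only on its plane dual graph, the cells containing the vertices, and the itineraries. It can be decided in polynomial time.
\end{lemma}

\begin{proof}
Let $H$ be the dual graph, with a node for each cell and an edge for each interior wall. Subdivide each edge of $f$ once between any two consecutive crossings with walls. Mapping every vertex to its cell gives a simplicial map $\phi$ to $H$. Shrinking the cells slightly and widening the walls into strips gives a thickening of $H$, under which realizations correspond to embeddings that follow $\phi$. Now apply Theorem~\ref{Th:aft}.
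\end{proof}

\subsection{From Embeddings to Realizations}

\begin{lemma}
\label{L:returns}
If $\sigma(f)<\delta$, then every $\delta$-clear frame for $f$ has a realization.
\end{lemma}

\begin{proof}
Let $g$ be a piecewise-linear embedding with $\|f-g\|<\delta$ and with no bend on a wall. The straight-line homotopy from $f$ to $g$ stays inside the rectangle, avoids the pins, and keeps every vertex in its cell. The open rectangle minus the pins deformation retracts to the dual graph. Thus, for each edge, $f$ and $g$ trace walks in the dual graph that are homotopic relative to their endpoints.

A \emph{return} is a subpath of an edge of $g$ between two consecutive wall crossings that both lie on the same wall. Returns are exactly the backtracks in these walks. The walks of $f$ do not backtrack, and each homotopy class contains only one walk that does not backtrack. So it suffices to remove all returns, without disturbing the other crossings.

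For each wall $\ell$, let $N(\ell)$ be its open $2\delta$-neighborhood. This set is convex, and by clearness it contains no point $g(v)$ with $v$ a vertex of the graph. We maintain the following invariant:
\begin{quote}
Every subpath of an edge of $g$ with both endpoints on a wall $\ell$ lies in $N(\ell)$.
\end{quote}
Initially, the corresponding segment of $f$ has both endpoints within $\delta$ of $\ell$. By convexity the entire segment lies within $\delta$ of $\ell$, so the invariant holds.

A return $\alpha$ to a wall $\ell$, together with a segment $\beta\subset\ell$, bounds a disk in one cell. This disk lies in $N(\ell)$, so it contains no vertex. Choose a return whose disk has minimum area. An edge crossing the interior of $\beta$ would enter the disk and would have to leave through $\beta$, forming a smaller return. Hence $g$ avoids the interior of $\beta$, and we can shortcut $\alpha$ by a path that runs along $\beta$, just on the other side of $\ell$.

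This step keeps $g$ an embedding, deletes two crossings, and creates none. If a subpath with endpoints on a wall $\ell'$ contained $\alpha$, then the open convex set $N(\ell')$ contains $\beta$, and therefore contains the shortcut if we draw it close enough to $\beta$. Thus the invariant survives, and we can repeat until no return is left.
\end{proof}

\subsection{From Realizations to Embeddings}

A realization may stray far from $f$ in the triangles, which can be arbitrarily large. We repair it by pulling the edges tight. It is well known that tightening disjoint paths does not make them cross (see, for example,~\cite{ekl}); the next proof includes the version we need.

\begin{lemma}
\label{L:tight}
If a frame for $f$ with mesh $\mu$ has a realization, then $\sigma(f)\le\mu$.
\end{lemma}

\begin{proof}
Let $g$ be a realization. Call a wall \emph{short} if it bounds a small cell, and cut the edges of $f$ and $g$ at all short walls. Corresponding pieces inside a small cell have Fréchet distance at most $\mu$, and we keep these pieces of $g$. Every other piece is a \emph{passage}: it meets walls $\ell_0,\dots,\ell_h$ in order, of which only $\ell_0$ and $\ell_h$ are short. A \emph{route} for the passage is a polygonal path $[z_0,\dots,z_h]$ with $z_i\in\ell_i$, where $z_0$ and $z_h$ are the endpoints of the passage in $g$.

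We first show that a shortest route has Fréchet distance at most $\mu$ from the corresponding segment of $f$. Glue copies of the $h$ triangles of the passage along $\ell_1,\dots,\ell_{h-1}$. The resulting length space is CAT(0), because it is obtained by gluing convex sets in sequence along convex subsets~\cite[Theorem~II.11.1]{bh}. Both the shortest route and the segment of $f$ are geodesics in this space. Their initial points lie on $\ell_0$ and their final points on $\ell_h$, so both pairs of endpoints are within distance $\mu$. In a CAT(0) space, the distance between two constant-speed geodesics is a convex function of time~\cite[Proposition~II.2.2]{bh}. It is therefore at most $\mu$ throughout, and mapping back to the plane does not increase it.

Choose a shortest route for every passage. On each wall that is not short, \emph{sort} the chosen points: reassign them to the passages so that they appear, with ties allowed, in the order in which $g$ crosses that wall. Each passage still has a route. We claim that sorting does not increase the total length of any system of routes. By continuity, it suffices to prove this when the points are distinct and interior to their walls.

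In one triangle, the routes form a perfect matching of the points on its boundary, in which every chord joins two different sides. Any two chords have endpoints on a common side. If they cross, exchanging those endpoints gives a shorter matching of the same kind. So a shortest matching of this kind has no crossings. There is only one crossing-free matching of this kind, since the numbers of points on the three sides determine how many chords cut off each corner. After sorting, the endpoints of the chords have the same cyclic order as the endpoints of the disjoint arcs of $g$ in the triangle. The sorted chords thus form the crossing-free matching, and the claim follows.

Consequently, every sorted route is still a shortest route. Move its points by arbitrarily small amounts so that, on every wall, they are distinct, interior, and in the order given by $g$. Now the chords in each triangle are disjoint. Together with the pieces of $g$ in the small cells, they form an embedding whose distance from $f$, after reparametrization, exceeds $\mu$ by an arbitrarily small amount at most.
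\end{proof}

\subsection{Choosing the Pins}

\begin{lemma}
\label{L:pins}
Let $1\le k\le n$, and suppose every axis-parallel square of side $ck\delta$ meets at most $k$ edges of $f$. Then we can compute a $\delta$-clear frame with mesh less than $ck\delta$ in polynomial time.
\end{lemma}

\begin{proof}
Let $M=2000k$ and $L=10M\delta$, so that $2L=ck\delta$. In the square grid with spacing $L$, select for each vertex of $f$ the four grid squares around a nearest grid point. We replace each corner $a$ of a selected square with a pin chosen from the \emph{candidates}
\[
 A(a) := a+\delta\cdot\{0,1,\dots,M-1\}^2 .
\]
Each coordinate moves by less than $L/10$, so each side turns by at most $\arctan(1/9)$. For any choice of pins, the selected squares therefore become strictly convex quadrilaterals of diameter less than $2L$, which meet side to side and cover all vertices of $f$. These are the small cells.

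For neighboring corners $a$ and $b$, say that $p\in A(a)$ and $q\in A(b)$ \emph{conflict} if the segment $pq$ passes within $3\delta$ of a vertex. The vertices that can cause such a conflict lie in one square of side $2L$, so there are at most $2k$ of them.

Fix one such vertex $v$. Suppose without loss of generality that $ab$ is horizontal, and fix the $x$-coordinates of $p$ and $q$. The height of the line $pq$ at $x(v)$ is $\lambda y(p)+(1-\lambda)y(q)$ for some $\lambda$, and by symmetry we may assume $\lambda\ge 1/2$. A conflict at $v$ requires this height to be within $3.1\delta$ of $y(v)$. For fixed $y(q)$, that confines $y(p)$ to an interval of length $12.4\delta$, and hence to at most $13$ of its $M$ values. Altogether, the fraction of pairs in $A(a)\times A(b)$ that conflict is at most $26k/M$.

Call $p\in A(a)$ \emph{bad} if it lies within $\delta$ of an edge, or if it conflicts with more than $1/8$ of the candidates of some neighbor. At most $k$ edges come within $\delta$ of $A(a)$. Each is within $\delta$ of at most three candidates per row or at most three per column. By Markov's inequality, the fraction of bad candidates is at most
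\[
 \frac{3k}{M}+4\cdot 8\cdot\frac{26k}{M}=\frac{835k}{M}<\frac12 .
\]
Choose the pins one at a time, always taking a candidate that is not bad and does not conflict with an earlier pin. The earlier pins at the four neighbors exclude at most half of the candidates, so a choice always exists. Exhaustive search finds it in polynomial time.

Every vertex of $f$ is now the center of a disk of radius more than $3\delta$ inside a small cell. Enclose the small cells in a larger rectangle, and triangulate the rest of the rectangle without adding further pins. The resulting frame is $\delta$-clear.
\end{proof}

Given an instance of the gap problem with congestion at most $r/c$, we apply Lemma~\ref{L:pins} with $k=\min\{n,\lfloor r/c\rfloor\}$, and accept if and only if the frame has a realization. If $\sigma(f)<\delta$, we accept by Lemma~\ref{L:returns}. If we accept, then $\sigma(f)<ck\delta\le r\delta$ by Lemma~\ref{L:tight}. We have proved:

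\begin{theorem}
\label{Th:sparse}
The gap problem can be solved in polynomial time for all straight-line drawings with congestion at most $r/c$, and in particular whenever $r\ge cn$.
\end{theorem}

To turn this decision procedure into an approximation algorithm, we need the following bound, which is proved in Appendix~\ref{S:sep}.

\begin{lemma}
\label{L:sep}
There is a constant $b$ such that every straight-line drawing $f$ with integer coordinates in $[-U,U]$, where $U\ge2$ is an integer, satisfies either $\sigma(f)=0$ or $\sigma(f)\ge U^{-b}$.
\end{lemma}

\begin{corollary}
\label{C:approx}
Given any straight-line drawing $f$ with $n$ edges, we can compute an $O(n)$-approximation of $\sigma(f)$ in polynomial time.
\end{corollary}

\begin{proof}
Scale $f$ to have integer coordinates in $[-U,U]$. If the graph is not planar, then $\sigma(f)=\infty$. Otherwise, a tiny embedding near the origin shows that $\sigma(f)<2U$. Apply Theorem~\ref{Th:sparse} with $r=cn$, starting at $\delta=U^{-b}/(cn)$ and doubling $\delta$ until the algorithm accepts. This takes $O(\log(nU))$ rounds. If the first round accepts, then $\sigma(f)=0$ by Lemma~\ref{L:sep}. Otherwise the final value satisfies $\delta/2\le\sigma(f)<cn\delta$, and we return $cn\delta$.
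\end{proof}

\section{From Formulas to Combs}
\label{S:combs}

A formula in conjunctive normal form, with at most three literals per clause, is \EMPH{planar} if its variable--clause incidence graph remains planar after adding a cycle through the variables in their given order. Lichtenstein~\cite{licht} proved that satisfiability of planar formulas is NP-hard, by a reduction from 3SAT with quadratic blowup. We may assume that there are at least three variables, that each variable occurs somewhere, and that no clause is empty or mentions a variable twice.

\begin{theorem}
\label{Th:reduction}
Given a planar formula $\Phi$ with $m$ occurrences of literals and a positive integer $K$, we can construct, in time polynomial in $m$ and $K$, a rectilinear polygon $P$ with $n$ vertices, where $K\le n=O(Km)$, such that:
\begin{enumerate}
\item[(a)] if $\Phi$ is satisfiable, then $\sigma_V(P)<66$;
\item[(b)] if $\Phi$ is not satisfiable, then $\sigma(P)\ge K$;
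\item[(c)] every axis-parallel square of side $K$ meets at most $600K$ edges of $P$.
\end{enumerate}
\end{theorem}

The difficulty is that part (b) must survive perturbations far larger than those allowed in part (a). We therefore store truth values in the left-to-right order of three coincident strands. Either order can be realized at no cost, but no perturbation can change the order halfway along the strands.

Each clause becomes a stack of $\Theta(K)$ combs, each slightly lower than the previous one and each controlled by one literal. A false literal forces a tooth of the previous comb to lie inside a tooth of its own comb. A short chain of nested teeth is harmless. But if all literals are false, the chain runs through the whole stack, and it brings together two teeth whose heights differ by more than $2K$. The idea of accumulating many negligible steps along a chain of spurs was suggested by Hoehn's non-chainable continuum with span zero~\cite{hoehn}, although we use none of his results.

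\subsection{Meanders}

A \EMPH{meander} is an oriented simple closed curve $\Gamma$ that crosses a horizontal line transversally finitely many times. We call the crossings \EMPH{wires}, and number them from left to right. They cut $\Gamma$ into upper and lower \EMPH{arches}. Let $\dir(w)=+1$ if $\Gamma$ crosses upward at wire $w$, and $\dir(w)=-1$ otherwise. The two wires of any arch have opposite directions.

\begin{lemma}
\label{L:meander}
In time polynomial in $m$ and $K$, we can construct a meander with $O(Km)$ wires, each labeled by a variable of $\Phi$, and for each clause an interval of wires called its \EMPH{window}, with the following properties.
\begin{itemize}
\item The wires labeled by any one variable form a nonempty set that is consecutive along $\Gamma$.
\item The windows are disjoint, and each has between $4K+2$ and $12K+6$ wires.
\item Every wire in a window is labeled by a variable of its clause, and any $12$ consecutive wires in the window include all variables of that clause.
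\end{itemize}
\end{lemma}

\begin{proof}
Embed the incidence graph together with the variable cycle $Z$. Stretch each variable into an arc of $Z$, so that each clause becomes a star whose legs end at distinct points of $Z$. Draw a simple closed curve $\Gamma$ close to $Z$ that crosses each leg exactly once, switching sides of $Z$ between consecutive legs when necessary. It crosses $Z$ at most $m$ times. Divide $\Gamma$ into one arc per variable, containing the crossings with the legs of that variable.

Now delete a short arc of $Z$ between two legs. Also shorten all but one leg of each star, so that they stop just before $Z$ but still cross $\Gamma$. What remains of $Z$ and the stars is a tree. Let $\Lambda$ be the boundary of a thin neighborhood of this tree. Then $\Lambda$ is a simple closed curve that crosses $\Gamma$ at most $4m$ times. Label each crossing by the arc of $\Gamma$ that contains it. Each star is attached to the rest of the tree at one point, so the two, four, or six crossings beside its legs are consecutive along $\Lambda$. Call them a \emph{block}.

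Work on the sphere, send a point of $\Lambda$ between two blocks to infinity, and straighten $\Lambda$ into a horizontal line. Then $\Gamma$ is a meander, and its arches can be listed by walking along the two curves. Near a block, $\Gamma$ consists of parallel segments crossing the line. Replace them by parallel zigzags that each cross the line $2K+1$ times, and give the new crossings the label of their segment. The block becomes $2K+1$ consecutive copies of itself, alternately forward and reversed. These copies form the window.
\end{proof}

\subsection{Strands}

Let $D=400K$. A \EMPH{column} is a vertical line whose $x$-coordinate is a multiple of $D$. We replace each wire $w$ with three \EMPH{strands} $(w,-1)$, $(w,0)$, and $(w,+1)$, each a rectilinear path from $y=-D$ to $y=D$. Working from left to right, we give each wire outside the windows one column, and each window with $t$ wires an interval of $3t+4$ columns. No column is used twice. For a wire outside the windows, all three strands are the same vertical segment in its column.

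Consider a window. Number its wires $j=1,\dots,t$ and its columns $-t,\dots,2t+3$, and let $h_j=-5j$. From bottom to top, every strand of wire $j$ uses vertical edges in the six columns
\begin{equation}
\label{Eq:comb}
 j-t-1,\qquad 2j+3,\qquad 0,\qquad s,\qquad 0,\qquad 2j,
\end{equation}
joined by horizontal edges at heights $h_j,h_j+1,\dots,h_j+4$. See Figure~\ref{F:comb}(a). The vertical edge in column $2j+3$ is the \EMPH{main tooth}, and the one in column $s$ is the \EMPH{side tooth}. The \EMPH{depth} of a tooth is its column number.

One strand of each wire in the window is \EMPH{long} and has $s=2j+2$; the other two have $s=2j+1$. The long strand of $w$ is $(w,\dir(w))$ if the variable of $w$ occurs positively in the clause, and $(w,-\dir(w))$ if it occurs negated.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.72]
\begin{scope}
\draw[very thick] (-0.8,0)--(-0.8,0.5)--(4.5,0.5)--(4.5,1.1)--(0,1.1)--(0,1.7)--(4,1.7)--(4,2.3)--(0,2.3)--(0,2.9)--(3,2.9)--(3,3.8);
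\node[right] at (4.5,0.8) {\scriptsize $2j{+}3$};
\node[right] at (4,2) {\scriptsize $s$};
\node[right] at (3,3.4) {\scriptsize $2j$};
\node[left] at (0,2.6) {\scriptsize $0$};
\node at (1.8,-0.6) {\small (a)};
\end{scope}
\begin{scope}[xshift=7.8cm]
\fill[gray!40] (0.7,1.7) rectangle (3.5,1.9);
\draw[gray] (-1.2,0)--(-1.2,1.7)--(3.5,1.7)--(3.5,1.9)--(0,1.9)--(0,2.9)--(2.5,2.9)--(2.5,3.15)--(0,3.15)--(0,3.4)--(2,3.4)--(2,3.8);
\draw (-0.8,0)--(-0.8,0.5)--(4.5,0.5)--(4.5,0.8)--(0.12,0.8)--(0.12,1.58)--(3.62,1.58)--(3.62,2.02)--(0.12,2.02)--(0.12,2.78)--(3,2.78)--(3,3.8);
\draw[very thick] (-0.68,0)--(-0.68,0.38)--(4.62,0.38)--(4.62,0.92)--(0.24,0.92)--(0.24,1.46)--(4.1,1.46)--(4.1,2.14)--(0.24,2.14)--(0.24,2.66)--(3.12,2.66)--(3.12,3.8);
\node at (1.8,-0.6) {\small (b)};
\end{scope}
\begin{scope}[xshift=14.8cm]
\fill[gray!40] (0.7,1.7) rectangle (3.5,1.9);
\draw[gray] (-1.2,0)--(-1.2,1.7)--(3.5,1.7)--(3.5,1.9)--(0,1.9)--(0,2.9)--(2.5,2.9)--(2.5,3.15)--(0,3.15)--(0,3.4)--(2,3.4)--(2,3.8);
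\draw[very thick] (-0.8,0)--(-0.8,0.5)--(4.5,0.5)--(4.5,0.8)--(0.12,0.8)--(0.12,1.58)--(4.1,1.58)--(4.1,2.02)--(0.12,2.02)--(0.12,2.78)--(3,2.78)--(3,3.8);
\draw (-0.68,0)--(-0.68,0.38)--(4.62,0.38)--(4.62,2.14)--(0.24,2.14)--(0.24,2.31)--(3.62,2.31)--(3.62,2.49)--(0.24,2.49)--(0.24,2.66)--(3.12,2.66)--(3.12,3.8);
\node at (1.8,-0.6) {\small (c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A strand of wire $j$, not to scale. (b) If the long strand (bold) is on the right, the main tooth of the previous wire (shaded) fits in the side teeth. (c) If the long strand is on the left, the shaded tooth ends up inside a main tooth. The middle strand is omitted.}
\label{F:comb}
\end{figure}

\subsection{Closing the Polygon}

The top ends of the wires lie in distinct columns, in the same order as the wires, and so do the bottom ends. Draw an upper arch between wires $w$ and $w'$ as a path that rises from the top end of $w$ to height $D(1+|w-w'|)$, runs horizontally, and descends to the top end of $w'$. Draw the lower arches symmetrically. Since the meander is simple, these paths are disjoint. For each arch, oriented from $w$ to $w'$, we connect strands as follows.
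\begin{itemize}
\item If $w$ and $w'$ have the same label, we use a \EMPH{triple arch}: three copies of the path, joining $(w,i)$ to $(w',i)$ for each $i$.
\item Otherwise we use a \EMPH{single arch}, joining $(w,+1)$ to $(w',-1)$. At the same end of $w$ we join $(w,-1)$ to $(w,0)$ by a \EMPH{cap}, and at the same end of $w'$ we join $(w',0)$ to $(w',+1)$ by a cap. A cap consists of two unit vertical edges, leading away from the strands and back.
\end{itemize}
The result is a single polygon $P$. For each variable in turn, it runs through the wires of that variable forward on strands $-1$, backward on strands $0$, and forward again on strands $+1$. (This is a long version of a \emph{crimp}~\cite{aaet}.) It has at least $K$ and at most $O(Km)$ vertices, all with integer coordinates.

A square of side $K<D$ meets the strands of at most one window or one other wire. These have at most $3\cdot 11\cdot(12K+6)\le594K$ edges. Among the arches and caps, the square meets at most three vertical and three horizontal edges. This proves Theorem~\ref{Th:reduction}(c).

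\section{Analysis of the Reduction}
\label{S:analysis}

We write truth values as $\pm1$, with $+1$ meaning true. Given an assignment, let $\tau(w)$ be the value of the variable of wire $w$. The \EMPH{intended order} lists the strands from left to right, first by wire, and then within each wire $w$ by increasing value of $i\cdot\tau(w)\dir(w)$. This order has three immediate properties:
\begin{itemize}
\item Strand $0$ is in the middle of its wire.
\item The orders at the two ends of a triple arch are opposite.
\item In a window, the long strand of a wire is rightmost if its literal is true, and leftmost if its literal is false.
\end{itemize}

\subsection{Satisfiable Formulas}

Fix a satisfying assignment. We describe a strand by its \EMPH{profile}, the step function that maps each height to the column of the strand at that height. In a window, a profile takes the six values~\eqref{Eq:comb}, separated by five \emph{breakpoints}.

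\begin{lemma}
\label{L:profiles}
In every window, we can move each breakpoint by at most $65$, keeping the breakpoints of each strand strictly increasing, so that each profile is pointwise at most the next one in the intended order.
\end{lemma}

\begin{proof}
We treat the wires from left to right. The first three breakpoints of the rightmost strand of wire $j$ will be $h_j<p_j<q_j$, for numbers $p_j$ and $q_j$ chosen below. To start, set $(h_0,p_0,q_0)=(0,1,2)$. For wire $j$, abbreviate $p=p_{j-1}$ and $q=q_{j-1}$. Give its leftmost strand the breakpoints
\[
 (h_j,\ h_j+1,\ h_{j-1},\ p,\ q).
\]
If the literal of wire $j$ is true, give the other two strands the same breakpoints, so that $p_j=h_j+1$ and $q_j=h_{j-1}$. If it is false, choose $q'$ and $q''$ with $p<q'<q''<q$, and give the other two strands the breakpoints
\[
 (h_j,\ p,\ q',\ q'',\ q),
\]
so that $p_j=p$ and $q_j=q'$. The profiles then take the following values; the first row is absent if $j=1$.
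\[
\footnotesize
\begin{array}{l|cccccc}
 & y<h_j & [h_j,h_j+1) & [h_j+1,h_{j-1}) & [h_{j-1},p) & [p,q) & y\ge q\\ \hline
\text{rightmost of } j-1 & j-t-2 & j-t-2 & j-t-2 & 2j+1 & 0 & \le 2j\\
\text{leftmost of } j & j-t-1 & 2j+3 & 0 & s & 0 & 2j\\
\text{other two, if false} & j-t-1 & 2j+3 & 2j+3 & 2j+3 & \ge 0 & 2j
\end{array}
\]
Since $2j+1\le s\le 2j+2$, each row is at most the next. If the literal is true, the three profiles of wire $j$ differ only in the value of $s$, and the long strand is rightmost. So in both cases the profiles are correctly ordered.

All new breakpoints of wire $j$ lie in $[h_j,q_{j-1}]$, and the sequence $q_0,q_1,\dots$ is decreasing. If $j\le12$, then $q_{j-1}\le2\le h_j+62$. If $j>12$, then some wire $j'$ with $j-12\le j'<j$ has a true literal, by Lemma~\ref{L:meander}. In that case
\[
 q_{j-1}\le q_{j'}=h_{j'-1}\le h_{j-13}=h_j+65 .
\]
The old breakpoints lie in $[h_j,h_j+4]$, so none moves by more than $65$.
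\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:reduction}(a)]
Move the horizontal edges of the strands as in Lemma~\ref{L:profiles}, and fix a sufficiently small $\eta>0$. Replace each profile by its average over the interval $[y-\eta,y]$. This tilts each horizontal edge by raising its later endpoint by $\eta$. It makes the profiles continuous and preserves all inequalities between them. Then translate the $i$th strand in the intended order to the right by $i\eta$, for every $i$. The strands are now simple, pairwise disjoint, and in the intended order.

Translate the vertical edges of the arches along with their strands. In each triple arch, the orders at the two ends are opposite, so moving two of its horizontal edges by $\pm\eta$ makes the three copies nested and disjoint. Each cap joins the middle strand of a wire to a neighboring strand. Placing its tip vertically beyond the end of the middle strand keeps it clear of the third strand. Distinct arches of the meander remain disjoint because $\eta$ is small. We obtain a simple polygon, and every vertex has moved by less than $66$.
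\end{proof}

\subsection{Unsatisfiable Formulas}

Suppose $\sigma(P)<K$. Let $Q$ be a simple piecewise-linear closed curve, with no horizontal edges, such that $\|P-Q\|<K$. Each subpath of $P$ has a corresponding subpath of $Q$, which we call its \emph{image}. We will read a satisfying assignment from $Q$.

Let $\Sigma$ be the open slab $|y|<D/2$. The \emph{core} of a strand is its part with $|y|\le D/4$. It is connected, and because $5t\le 90K$ it contains all horizontal edges of the strand. The image of the core lies in $\Sigma$, while the images of the two ends of the strand lie outside $\Sigma$. For each strand $u$, extend the image of its core along $Q$ in both directions until it first reaches the boundary of $\Sigma$. Call the resulting path $\hat u$.

The path $\hat u$ joins the bottom line of $\Sigma$ to the top line, and its bottom endpoint is within $K$ of the first column of $u$. These paths are pairwise disjoint, so they are linearly ordered from left to right, and their endpoints appear in that order on both lines. Since $D>2K$, paths that belong to different wires appear in the order of their wires.

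\begin{lemma}
\label{L:assignment}
There is a truth assignment such that, for every wire $w$, the paths of the strands $(w,-1)$ and $(w,+1)$ appear in the intended order.
\end{lemma}

\begin{proof}
Let $o(w)=+1$ if the path of $(w,-1)$ is to the left of the path of $(w,+1)$, and let $o(w)=-1$ otherwise. Suppose $w$ and $w'$ are joined by a triple arch, say an upper one. For $i=\pm1$, consider the subpath of $Q$ that ascends the path of $(w,i)$, follows the image of the arch, and descends the path of $(w',i)$. These two subpaths are disjoint. They lie in the half-plane $y>-D/2$, except for their endpoints, which lie on its boundary. Hence their endpoints do not alternate, which means that $o(w)=-o(w')$.

It follows that $o(w)\dir(w)=o(w')\dir(w')$. The wires of each variable are connected by triple arches, so $\tau(w):=o(w)\dir(w)$ defines the required assignment.
\end{proof}

Fix a window, and translate the plane so that its column $0$ is the line $x=0$. Consider a tooth of depth $d$ on a strand $u$ of wire $j$. Its image lies in the half-plane $x>D$. Extend that image along $Q$ in both directions until it first reaches the line $x=D$. We call the resulting path a \EMPH{finger} of $u$. Together with a segment of that line, the finger bounds a closed disk, which we call a \EMPH{pocket} of depth $d$. Each strand of the window thus has a main pocket and a side pocket.

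Both horizontal edges next to the tooth extend back to $x\le0$. So the finger is contained in the image of these two edges and the tooth, and in particular in $\hat u$. Because a pocket lies in the convex hull of its finger, all points of the pocket satisfy
\begin{equation}
\label{Eq:box}
 x<dD+K \qquad\text{and}\qquad h_j-K<y<h_j+4+K .
\end{equation}

\begin{lemma}
\label{L:nest}
Let $u$ and $v$ be strands in the window such that $\hat u$ is to the left of $\hat v$, and let $v$ belong to wire $j$. Every pocket of $u$ with depth $d>2j$ is contained in a pocket of $v$ with depth at least $d$.
\end{lemma}

\begin{proof}
The part of $v$ with $x>2jD$ consists of two subpaths, one around each tooth, and their images lie in the half-plane $x>D$. Therefore every point of $\hat v$ with $x>2jD+K$ lies on one of the two fingers of $v$.

Let $F$ be the finger of the given pocket. Choose a point $z\in F$ with $x(z)>dD-K$, at a height different from those of all vertices of $Q$. Since $d\ge2j+1$, we have $x(z)>2jD+K$. The point $z$ lies in $\Sigma$ to the left of $\hat v$, so the horizontal ray from $z$ to the right crosses $\hat v$ an odd number of times. All these crossings lie on fingers, so the ray crosses some finger $F'$ of $v$ an odd number of times. The ray misses the line $x=D$, so $z$ lies inside the pocket of $F'$.

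The path $F$ is disjoint from $F'$, and it meets the line $x=D$ only at its endpoints. Hence all of $F$ lies in the pocket of $F'$. So does the segment between its endpoints, and therefore so does its whole pocket. Finally, if $F'$ has depth $d'$, then~\eqref{Eq:box} gives $dD-K<x(z)<d'D+K$. Because $D>2K$, this implies $d'\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:reduction}(b)]
Suppose the assignment of Lemma~\ref{L:assignment} falsifies some clause, and consider its window. For each wire $j$, let $u_j$ be its long strand, and let $v_j$ be the other one of its strands $\pm1$. All literals are false, so the paths appear in the left-to-right order
\[
 \hat u_1,\ \hat v_1,\ \hat u_2,\ \hat v_2,\ \dots,\ \hat u_t,\ \hat v_t .
\]
Let $j\ge2$. The main pocket of $v_{j-1}$ has depth $2j+1$, so by Lemma~\ref{L:nest} it lies in a pocket of $u_j$. Because $u_j$ is long, that pocket has depth at least $2j+2$. By the same lemma, it lies in a pocket of $v_j$ with depth at least $2j+2$. The side pocket of $v_j$ has depth only $2j+1$. We conclude that the main pocket of $v_{j-1}$ lies in the main pocket of $v_j$.

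By induction, the main pocket of $v_1$ lies in the main pocket of $v_t$. Now~\eqref{Eq:box} implies $h_1-K<h_t+4+K$, or equivalently $5t<2K+9$. This contradicts $t\ge4K+2$. Thus $\sigma(P)<K$ implies that $\Phi$ is satisfiable.
\end{proof}

\subsection{Consequences}

Taking $\delta=66$ and $K=66r$ in Theorem~\ref{Th:reduction} gives congestion at most $39600r$. Theorem~\ref{Th:sparse} is therefore tight up to a constant factor.

\begin{corollary}
\label{C:dense}
For every positive integer $r$, the gap problem is NP-hard for rectilinear polygons with congestion at most $cr$.
\end{corollary}

We can also let $K$ grow with the formula. By the sparsification lemma~\cite{ipz}, the \emph{exponential time hypothesis} is equivalent to the statement that, for some $\gamma_0>0$, no algorithm decides 3SAT with $N$ clauses in $O(2^{\gamma_0N})$ time.

\begin{corollary}
\label{C:hard}
For every $\e>0$, it is NP-hard to approximate $\sigma(P)$ or $\sigma_V(P)$ within a factor of $n^{1-\e}$, even for rectilinear polygons $P$ with $n$ vertices. Under the exponential time hypothesis, neither quantity can be approximated within a factor of $o(n/\log^2n)$ in polynomial time.
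\end{corollary}

\begin{proof}
Since $\sigma\le\sigma_V$, a $(K/66)$-approximation of either quantity for the polygon of Theorem~\ref{Th:reduction} is less than $K$ if and only if $\Phi$ is satisfiable. Let $a$ be an integer constant such that $K\le n\le aKm$.

For the first claim, set $K=(66am)^{\lceil1/\e\rceil}$. The reduction takes polynomial time, and
\[
 n^{1-\e}\le \frac{aKm}{K^{\e}}\le \frac{K}{66}.
\]

For the second claim, convert a 3SAT instance with $N$ clauses into a planar formula with $m=O(N^2)$. Fix $\gamma>0$, and set $K=\lceil2^{\gamma N}\rceil$. Then $n/\log_2^2n\le aKm/(\gamma N)^2=O(K)$. Any factor $o(n/\log^2n)$ is therefore at most $K/66$ for large $N$. A polynomial-time algorithm with such a factor would decide the instance in $2^{O(\gamma N)}$ time, where the constant in the exponent does not depend on $\gamma$. For small $\gamma$, this contradicts the hypothesis.
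\end{proof}

\appendix
\part*{Appendix}

\section{Proof of Lemma~\ref{L:sep}}
\label{S:sep}

For $\lambda>0$, surround each point $v$ occupied by a vertex of $f$ with the square whose corners are $v\pm\lambda(3U,1)$ and $v\pm\lambda(-1,3U)$. Consider the points $v$, the corners of these squares, and the corners of the rectangle $[-2U,2U]^2$. The orientation determinant of any three of these points is a polynomial in $\lambda$ of degree at most $2$, with integer coefficients of size $O(U^2)$.

Hence there is a number $\lambda_0$, the reciprocal of an integer of size $O(U^2)$, such that each determinant is either identically zero or never zero on $(0,\lambda_0]$. We choose $\lambda_0$ small enough that the squares are also disjoint and inside the rectangle. Every edge vector of $f$ has integer entries of absolute value at most $2U$, so no edge is parallel to $(3U,1)$ or $(-1,3U)$. It follows that no corner lies on an edge when $0<\lambda\le\lambda_0$.

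At $\lambda=\lambda_0$, take the squares as small cells and triangulate the rest of the rectangle to obtain a frame. All coordinates are integer multiples of $\lambda_0$ with absolute value at most $2U$. Thus every nonzero distance between one of our points and a segment joining two others is at least $U^{-O(1)}$, and the frame is $U^{-b}$-clear for a suitable absolute constant $b$. As $\lambda$ decreases, the points stay distinct and no orientation changes. The same walls therefore form a frame, with the same dual graph and the same itineraries, for every $\lambda\in(0,\lambda_0]$.

If $\sigma(f)<U^{-b}$, the frame for $\lambda_0$ has a realization by Lemma~\ref{L:returns}. By Lemma~\ref{L:test}, so does the frame for every smaller $\lambda$. Its mesh is $O(\lambda U)$, so Lemma~\ref{L:tight} gives $\sigma(f)=0$. \qed

\section{Extensions and Open Problems}
\label{S:outro}

\subsection{Polygonal Chains}

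Deleting the horizontal edge of one single arch turns our polygon into a polygonal chain. Parts (a) and (c) of Theorem~\ref{Th:reduction} are inherited, and the proof of part (b) never uses the deleted edge. So Corollaries~\ref{C:dense} and~\ref{C:hard} also hold for chains, which is the setting of Sherette and Wenk~\cite{sw}. They conjectured hardness for the \emph{weak} Fréchet distance as well. Our proof does not cover that variant, because a curve that may be matched with backtracking need not reproduce both teeth of a comb.

\subsection{Obstructions}

Failure of weak simplicity can be explained by explicit obstructions~\cite{minc,skop,fk}. One might hope for a quantitative version, in which every polygon that is far from simple contains a correspondingly large obstruction. Theorem~\ref{Th:reduction} limits any such theory. Suppose some kind of certificate, of polynomial size and checkable in polynomial time, exists whenever $\sigma(P)\ge n^{1-\e}\delta$ and never when $\sigma(P)<\delta$. Then unsatisfiable formulas have short proofs, and $\mathrm{NP}=\mathrm{coNP}$.

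\subsection{Closer?}

Under the exponential time hypothesis, a factor of $\log^2n$ separates Corollaries~\ref{C:approx} and~\ref{C:hard}, and we do not know which bound is nearer the truth. Also, the embeddings of Lemma~\ref{L:tight} bend the edges, so our algorithm says nothing about $\sigma_V$. Is $\sigma_V(P)$ bounded by $\sigma(P)$ times a polynomial in $n$? Such a bound would be a quantitative form of the equivalence between weak simplicity and rigid weak simplicity~\cite{cex}.

\end{document}
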